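\documentclass[prd,aps,nofootinbib,notitlepage,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}

\begin{document}
\title{Fermion FIMP dark matter from a stable non-thermal scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the minimal $Z_4$ model of fermion FIMP dark matter, which adds a Dirac fermion $\psi$ and a real scalar $S$ to the standard model (SM). Three realizations of fermion freeze-in are known in it. In the fourth case, where $S$ is stable and never thermalizes, the fermion has been regarded as negligible. We show that it can instead make up more than $99\%$ of the dark matter, through the chain $\mathrm{SM}\to SS$, $SS\to\psi\bar\psi$. We reduce the leading-order yield of this sequential freeze-in, with the full time-dependent non-thermal spectrum of the scalar, to a single integral of the cross section with an elementary kernel. We then bound the solution of the nonlinear Boltzmann equations without assuming kinetic equilibrium. The bounds establish fermion dominance, with MeV-scale scalars, for fermion masses of $2$--$20$ GeV and from $250$ GeV to the TeV scale. For $M_\psi<M_S<2M_\psi$ we prove that the conversion into fermions becomes complete at large optical depth. The model thus has a fourth realization of fermion dark matter, which needs no new fields or parameters.
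\end{abstract}

\maketitle

\section{Introduction}

The dark matter density measured by Planck~\cite{Planck} may be due to feebly interacting massive particles (FIMPs), produced by freeze-in from a plasma with which they never equilibrate~\cite{McDonald,Hall}. A scalar FIMP needs only the Higgs portal~\cite{Yaguna11}. For a fermion, Yaguna and Zapata~\cite{YZ} showed that the $Z_4$ model of Refs.~\cite{Cai,YZ21} is viable with just five relevant parameters. They divided it into four cases, according to whether the scalar thermalizes and whether it is stable, and found fermion dark matter in three. They discarded the fourth, with a stable non-thermal scalar, on the grounds that it yields almost no fermions. A recent scan of the same model also keeps the scalar thermal~\cite{CC26}.

A non-thermal population can nevertheless annihilate into other dark particles. Hambye et al.~\cite{Hambye} identified this \emph{sequential freeze-in} and its scaling with the fourth power of the product of two couplings. Its yield depends on the momentum distribution of the intermediate particle. B\'elanger et al.~\cite{Belanger} computed that distribution for a mediator coupled to quarks, numerically and in an analytic approximation. They found that assuming kinetic equilibrium overestimates the relic density by about a factor of two. Chatterjee and Hryczuk~\cite{CH} solved the phase-space equations numerically in a two-scalar model fed by Higgs decays, and reported deviations of up to an order of magnitude. To our knowledge, neither an exact expression for the yield nor a bound on its nonlinear corrections has been given.

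In this work we obtain both for a light Higgs-portal scalar, and use them to show that the discarded case contains fermion dark matter. Equations (\ref{eq:exact}) and (\ref{eq:heavy}) give the leading-order yield for any conversion cross section. Equations (\ref{eq:twosided}) and (\ref{eq:heavybound}) bound the full nonlinear solution. Table~\ref{tab} lists regions in which the observed density is reproduced and the fermion provably dominates it.

The next section introduces the model and its cross sections. Section~\ref{sec:fimp} describes the production mechanism and states the Boltzmann equations. The main results are derived in section~\ref{sec:results}. Section~\ref{sec:disc} compares them with related work and examines the approximations, and section~\ref{sec:concl} concludes.

\section{The model}

The new fields are gauge singlets with $Z_4$ transformations $S\to-S$ and $\psi\to i\psi$. Their masses and interactions are~\cite{YZ}
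\begin{equation}
\mathcal L\supset-\frac{\mu_S^2}{2}S^2-\frac{\lambda_S}{4}S^4-\frac{\lambda}{2}|H|^2S^2-M\bar\psi\psi
+\frac12\left[\overline{\psi^c}(y_s+y_p\gamma_5)\psi+\mathrm{h.c.}\right]S ,
\end{equation}
where $y_{s,p}$ are real, $\lambda\equiv\lambda_{SH}$ and $M\equiv M_\psi$. The scalar has mass $M_S^2=\mu_S^2+\lambda v^2/2$, with $v=246$ GeV, and is stable if $M_S<2M$. We require $\lambda>0$ and $\mu_S^2\ge0$, so that the $Z_4$ also stays unbroken when the electroweak symmetry is restored. Except in section~\ref{sec:4c}, we take $M_S\ll M,m_h$ and treat external scalars as massless.

Consider $S(k_1)S(k_2)\to\psi(p)\bar\psi(p')$, with center-of-mass scattering angle $\theta$. Define
\begin{equation}
w=\frac{2M}{\sqrt s},\qquad \beta=\sqrt{1-w^2},\qquad A=\mathrm{artanh}\,\beta\le\ln\frac2w,\qquad D=1-\beta^2\cos^2\theta ,
\end{equation}
together with $a=y_s^2+y_p^2$, $b=2y_sy_p$ and $d=k_1-k_2$. Using the Dirac equation, the $t$- and $u$-channel diagrams add up to
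\begin{equation}
\mathcal M=-\frac{2}{sD}\,\bar u\left[4y_s^2M-\beta\cos\theta\,\slashed d\,(a+b\gamma_5)\right]v .
\end{equation}
The spin sums of $|\bar uv|^2$, $|\bar u\slashed dv|^2$ and $|\bar u\slashed d\gamma_5v|^2$ are $2s\beta^2$, $2s^2D$ and $2s^2(D-w^2)$. The only interference term is $\sum(\bar uv)^*\bar u\slashed dv=4Ms\beta\cos\theta$. Hence
\begin{equation}
\sum|\mathcal M|^2=\frac{8}{D^2}\Big\{4y_s^4w^2(D-w^2)+(1-D)\big[(a^2+b^2)D-2b^2w^2\big]\Big\}.
\label{eq:amp}
\end{equation}
With the angular averages $\langle D^{-1}\rangle=A/\beta$ and $\langle D^{-2}\rangle=(w^{-2}+A/\beta)/2$, the cross section is
\begin{align}
\sigma(s)&=\frac{1}{2\pi s}\Big\{y_s^4B(w)+y_s^2y_p^2\big[(6+4w^2)A-10\beta\big]+y_p^4(A-\beta)\Big\},\\
B(w)&=(1+4w^2-2w^4)A-(1+2w^2)\beta .
\end{align}
We will need the moments $I_k=\int d\sqrt s\,s^{-k}\sigma(s)$. For $n=0,2,4,6$ one has $\int_0^1w^nA\,dw=\frac\pi2,\frac\pi{12},\frac{3\pi}{80},\frac{5\pi}{224}$, and for $n=0,2,4$ one has $\int_0^1w^n\beta\,dw=\frac\pi4,\frac\pi{16},\frac\pi{32}$. Therefore
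\begin{equation}
I_0=\frac{23y_s^4+50y_s^2y_p^2+15y_p^4}{240\,M},\qquad
I_1=\frac{107y_s^4+42y_s^2y_p^2+35y_p^4}{26880\,M^3}.
\label{eq:moments}
\end{equation}

One Yukawa coupling is enough for our purposes, so from now on we set $y_p=0$ and $y\equiv y_s$. Equation (\ref{eq:amp}) becomes $8y^4[D^{-1}-(1-2w^2/D)^2]$, which shows that $B\le A$. Moreover,
\begin{equation}
\frac{dB}{dw^2}=\beta\left(4\beta A-4-\frac1{2w^2}\right)\le0 ,
\label{eq:mono}
\end{equation}
because $4\ln(2/w)-4-1/(2w^2)$ has the negative maximum $4\ln4-6$.

All the dark reactions with an external scalar can be bounded in terms of
\begin{equation}
\bar\sigma\equiv\frac{y^4}{10\pi M^2}.
\end{equation}
Let $v_r$ be the speed of one incoming particle in the rest frame of the other, with $v_r=1$ if either is massless.
\begin{itemize}
\item For $SS\to\psi\bar\psi$, we have $\sigma=y^4w^2B/(8\pi M^2)<\bar\sigma$, since $w^2\ln(2/w)\le\ln2$.
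\item For $S\psi\to S\psi$, let $\vartheta$ be the scattering angle and $r\le1$ the ratio of the final to the initial scalar energy, both in the fermion rest frame. Crossing sends $D^{-1}\to-(1-r)^2/4r$ and $2w^2/D\to1-\cos\vartheta$, with an overall minus sign. Thus
\begin{equation}
\frac{d\sigma}{d\Omega}=\frac{y^4}{16\pi^2M^2}\left[r^2\cos^2\vartheta+\frac{r(1-r)^2}{4}\right],\qquad
\sigma\le\frac{y^4}{4\pi M^2}\left(\frac13+\frac1{27}\right)<\bar\sigma .
\end{equation}
\item For $\psi\bar\psi\to SS$, we have $\sigma v_r=y^4B/(32\pi\beta\,p\cdot p')\le y^4/(32\pi M^2)<\bar\sigma/3$. Here we used $p\cdot p'\ge M^2/w^2$ and $w^2A\le\beta$.
\end{itemize}

\section{FIMP dark matter}
\label{sec:fimp}

We study case 4 of Ref.~\cite{YZ}, in which $M_S<2M$ and $\lambda$ is too small to thermalize $S$. These conditions do not require a tiny Yukawa coupling, because $\psi$ communicates with the SM only through $S$. Once $y\gtrsim10^{-3}$, a sizable fraction of the frozen-in scalars can collide with one another. There are three regimes:
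\begin{itemize}
\item Case 4a: $M_S\ll M<m_h/2$. Scalars from Higgs decays annihilate into fermions. A small converted fraction suffices, since each fermion weighs as much as $M/M_S$ scalars.
\item Case 4b: $M_S\ll m_h<M$. The relevant scalars come from $HH^\dagger\to SS$ above the electroweak crossover, which occurs at $T_c\simeq160$ GeV~\cite{DR}.
\item Case 4c: $M<M_S<2M$. The scalar cannot decay, but it can annihilate into fermions even at rest.
\end{itemize}

We make the usual approximations of analytic freeze-in calculations. The dark sector is initially empty, rates are computed at tree level, and statistics are Maxwell--Boltzmann. The Universe is radiation dominated, with Hubble rate $\mathcal H=T^2/M_0$ and entropy density $s_*T^3$, where $M_0=M_P/(1.66\sqrt{g_*})$ and $s_*=2\pi^2g_*/45$. We hold $g_*$ constant during each production epoch. Reactions that return dark particles to the SM are neglected, and so is $\lambda_S$.

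At fixed $q=p/T$, the isotropic distributions then obey
\begin{equation}
\partial_tf_S=C+Q_S[f_S,f_\psi],\qquad \partial_tf_\psi=Q_\psi[f_S,f_\psi].
\label{eq:boltz}
\end{equation}
Here $C\propto\lambda^2$ is the SM source. The terms $Q\propto y^4$ contain \emph{all} the dark $2\to2$ reactions: $SS\leftrightarrow\psi\bar\psi$, scalar--fermion scattering and fermion--fermion scattering. Our bounds hold for any non-negative solution of Eq.~(\ref{eq:boltz}).

Let $f_0=\int C\,dt$ be the scalar distribution for $y=0$, with density $n_0$ and yield $Y_0=n_0/(s_*T^3)$. The dark reactions conserve the total number of particles, so
\begin{equation}
Y_S+Y_\psi=Y_0 ,
\label{eq:number}
\end{equation}
where $Y_\psi$ counts both fermions and antifermions. The relic densities are $\Omega_ih^2=2.744\times10^8\,M_iY_i/\mathrm{GeV}$. We impose $(\Omega_\psi+\Omega_S)h^2=0.12$ and write $\xi_\psi=\Omega_\psi/(\Omega_\psi+\Omega_S)$.

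Because the $Q$'s are quadratic in the distributions, Eq.~(\ref{eq:boltz}) is invariant at fixed masses under
\begin{equation}
f\to cf,\qquad \lambda^2\to c\lambda^2,\qquad y^4\to y^4/c .
\label{eq:scaling}
\end{equation}
The fraction $\xi_\psi$ therefore depends on the couplings only through $\lambda^2y^4$. For each value of this product, exactly one $\lambda$ gives the observed total density.

\section{Results}
\label{sec:results}

We first derive the leading-order yield and bound its corrections for a general source. We then apply these results to each regime and determine the viable regions.

\subsection{The sequential yield}

\subsubsection{Leading order}

Write $\phi(q,T)=q^2f_0/(2\pi^2s_*)$, so that $Y_0=\int\phi\,dq$. For two scalars at relative angle $\theta_{12}$, let $u=(1-\cos\theta_{12})/2$. Their M\o ller velocity is $2u$ and $s=4uq_1q_2T^2$. Each collision produces two fermions, which cancels the factor $1/2$ for identical initial particles. At order $y^4$, the yield accumulated down to temperature $T$ is then
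\begin{equation}
Y^{(0)}_\psi(T)=s_*M_0\int_T^\infty dT'\!\int dq_1dq_2\,\phi(q_1,T')\phi(q_2,T')\int_0^1du\,2u\,\sigma(4uq_1q_2T'^2).
\label{eq:Y0T}
\end{equation}
To obtain the final yield, we exchange the temperature for $\sqrt s$:
\begin{equation}
Y^{(0)}_\psi=s_*M_0\int d\sqrt s\,\sigma(s)\int_0^1du\sqrt u\int\frac{dq_1dq_2}{\sqrt{q_1q_2}}\,\phi(q_1,T)\phi(q_2,T),\qquad
T=\frac{\sqrt s}{2\sqrt{uq_1q_2}} .
\label{eq:master}
\end{equation}
If $\phi=T^{-k}\varphi(q)$, all the integrals separate, whatever the shape of $\varphi$:
\begin{equation}
Y^{(0)}_\psi=\frac{4^k}{k+3/2}\,s_*M_0\,I_k\left[\int_0^\infty dq\,q^{k-1/2}\varphi(q)\right]^2 .
\label{eq:fact}
\end{equation}

\subsubsection{Nonlinear corrections}

Define the optical depth
\begin{equation}
\tau=\bar\sigma\int n_0\,dt=\bar\sigma s_*M_0\int_0^\infty Y_0\,dT .
\end{equation}
We now show that the final yield of the full system (\ref{eq:boltz}) satisfies
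\begin{equation}
\boxed{\,e^{-13\tau/6}\,Y^{(0)}_\psi\le Y_\psi\le e^{\tau}\,Y^{(0)}_\psi\,}
\label{eq:twosided}
\end{equation}

A particle of momentum $p$ collides with a gas at the rate $\int dn(k)\,\sigma v_r\,p\cdot k/(E_pE_k)$. If the gas is isotropic, the last factor averages to one, so the rate is at most $n\sup(\sigma v_r)$. By Eq.~(\ref{eq:number}), the collision rate of any scalar obeys $R\le\bar\sigma n_0$. Only half of the fermions are annihilation partners of a given fermion, so its annihilation rate is at most $\bar\sigma n_\psi/6$. Neither bound depends on the momenta. Fermion--fermion scattering conserves $Y_\psi$, so it needs no bound at all.

As is customary in transport theory, we single out the scalars that have not yet collided. Their distribution $f_1$ solves
\begin{equation}
\partial_tf_1=C-Rf_1 ,
\label{eq:f1}
\end{equation}
with $R$ evaluated on the full solution. The equation for $f_S$ differs from this one by a non-negative gain term. Hence $f_1\le f_S$, and integrating Eq.~(\ref{eq:f1}) gives $e^{-\tau}f_0\le f_1\le f_0$.

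Fermions are thus produced at a rate of at least $e^{-2\tau}\dot Y^{(0)}_\psi$, and
\begin{equation}
\dot Y_\psi\ge e^{-2\tau}\dot Y^{(0)}_\psi-\tfrac16\bar\sigma n_0Y_\psi .
\end{equation}
Integration gives the lower bound in Eq.~(\ref{eq:twosided}).

For the upper bound, let $Y_1$ be the yield of $f_1$ and set $X=Y_0-Y_1=Y_\psi+(Y_S-Y_1)\ge Y_\psi$. Its derivative is the rate at which uncollided scalars are lost. Collisions among these scalars contribute at most $\dot Y^{(0)}_\psi$, because $f_1\le f_0$. Their collisions with the remaining particles, whose yield is $X$, contribute at most $\bar\sigma n_0X$. So $\dot X\le\dot Y^{(0)}_\psi+\bar\sigma n_0X$, and Gr\"onwall's inequality gives $X\le e^\tau Y^{(0)}_\psi$. This proves Eq.~(\ref{eq:twosided}).

\subsection{Case 4a}

\subsubsection{The relic density}

The decay $h\to SS$ has width $\Gamma=\lambda^2v^2/(32\pi m_h)$. With $x=m_h/T$, it gives the source $C=2\Gamma xq^{-2}e^{-q-x^2/4q}$. Integrating over $dt=M_0x\,dx/m_h^2$ yields the familiar decay spectrum~\cite{ST,Boyanovsky},
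\begin{equation}
\phi(q,T)=\frac{4Y_S^{fi}}{3\sqrt\pi}\,q^{3/2}e^{-q}\,P\!\left(\frac32,\frac{x^2}{4q}\right),\qquad
Y_S^{fi}=\frac{3\Gamma M_0}{2\pi s_*m_h^2}\simeq2.89\times10^{12}\lambda^2 .
\label{eq:spec}
\end{equation}
Here $P(\nu,z)$ is the regularized lower incomplete gamma function. The numerical value uses $g_*=90$, $m_h=125$ GeV and $M_P=1.22\times10^{19}$ GeV.

This spectrum changes shape with time, so Eq.~(\ref{eq:fact}) does not apply. However, at the temperature that appears in Eq.~(\ref{eq:master}),
\begin{equation}
\frac{x^2}{4q_1}=\kappa q_2,\qquad \frac{x^2}{4q_2}=\kappa q_1,\qquad \kappa\equiv\frac{um_h^2}{s}.
\end{equation}
The time-dependent factor of each scalar depends only on the momentum of \emph{the other one}. The double integral is therefore again a perfect square. It equals $16(Y_S^{fi})^2W(\kappa)/9\pi$, where
\begin{equation}
W(\kappa)=\left[\int_0^\infty dq\,qe^{-q}P(\tfrac32,\kappa q)\right]^2=\frac{\kappa^3(\kappa+5/2)^2}{(1+\kappa)^5}.
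\end{equation}
The last step follows by differentiating $\int_0^\infty e^{-\alpha q}P(\frac32,\kappa q)\,dq=\alpha^{-1}[\kappa/(\kappa+\alpha)]^{3/2}$ at $\alpha=1$. We arrive at
\begin{equation}
\boxed{\,Y^{(0)}_\psi=\frac{32}{27\pi}\,s_*M_0\,(Y_S^{fi})^2\int d\sqrt s\;\sigma(s)\,\mathcal K\!\left(\frac{m_h}{\sqrt s}\right)}
\label{eq:exact}
\end{equation}
with $\mathcal K(t)=\frac32\int_0^1du\sqrt u\,W(ut^2)$. Both $W$ and $\mathcal K$ increase from 0 to 1. Writing $\zeta=1+t^2$, we have
\begin{equation}
1-W(t^2)=\frac{15}{4\zeta^2}-\frac{5}{4\zeta^3}-\frac{15}{4\zeta^4}+\frac{9}{4\zeta^5},
\label{eq:pf}
\end{equation}
and integrating $(t^3\mathcal K)'=3t^2W(t^2)$ gives
\begin{equation}
\mathcal K(t)=1+\frac{3}{512\,t^2}\left[\frac{1115}{\zeta}-\frac{110}{\zeta^2}-\frac{344}{\zeta^3}+\frac{144}{\zeta^4}-805\,\frac{\arctan t}{t}\right].
\end{equation}
No property of $\sigma$ was used. Equation (\ref{eq:exact}) thus applies to any light particle that is pair-produced in the decays of a thermal parent and then annihilates with itself.

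For our model, Eq.~(\ref{eq:moments}) gives
\begin{equation}
Y^{(0)}_\psi=\frac{46}{405\pi}\,\frac{s_*M_0(Y_S^{fi})^2y^4}{M}\,F(M),\qquad
F(M)=\frac{60}{23\pi}\int_0^1dw\,B(w)\,\mathcal K\!\left(\frac{wm_h}{2M}\right).
\label{eq:YF}
\end{equation}
The function $F$ decreases with $M$ and tends to one for $M\ll m_h$. Numerically,
\begin{equation}
\Omega^{(0)}_\psi h^2\simeq0.12\,F(M)\left(\frac{\lambda y}{8.3\times10^{-14}}\right)^4 .
\label{eq:omega}
\end{equation}
For a light fermion the relic density is independent of both masses.

A lower bound on $F$ can be found without numerical integration. From Eq.~(\ref{eq:pf}),
\begin{equation}
\int_0^\infty(1-\mathcal K)\,dt=\frac32\int_0^\infty[1-W(t^2)]\,dt=\frac{1305\pi}{2048}.
\end{equation}
As a function of $w$, the weight $1-\mathcal K$ lies between 0 and 1 and has total integral $w_0=(1305\pi/1024)M/m_h$. Since $B$ decreases, by Eq.~(\ref{eq:mono}), $\int B(1-\mathcal K)\,dw$ can only grow if all this weight is moved to $[0,w_0]$. For $w_0<1$, an integration by parts then gives
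\begin{equation}
\frac{23\pi}{60}(1-F)\le\int_0^{w_0}B\,dw\le\left[A\left(w+\frac{4w^3}3-\frac{2w^5}5\right)+\frac1\beta\left(\frac{w^3}9+\frac{8w^5}{25}\right)\right]_{w=w_0}.
\label{eq:Fbound}
\end{equation}
The last term bounds the remainder $\int_0^{w_0}(w^2/3+8w^4/5)\,dw/\beta$. For $M=2,5,10,20$ GeV we obtain $F\ge0.81,\,0.65,\,0.45,\,0.13$.

\subsubsection{The viable region}

Decays produce scalars with weight $x^3K_1(x)\,dx$, where $K_1$ is the modified Bessel function. Their mean production temperature is therefore $4m_h/3\pi$, and $\tau=4\bar\sigma s_*M_0Y_S^{fi}m_h/3\pi$. Equation (\ref{eq:YF}) becomes
\begin{equation}
\frac{Y_\psi^{(0)}}{Y_S^{fi}}=\frac{23\pi}{27}\,\frac{MF}{m_h}\,\tau .
\end{equation}
Combining this with Eq.~(\ref{eq:twosided}) and $Y_S\le Y_S^{fi}$, we find
\begin{equation}
MY_\psi\ge M_*Y_S^{fi},\qquad \xi_\psi\ge\frac{M_*}{M_*+M_S},\qquad
M_*=\frac{23\pi}{27}\,\frac{M^2F}{m_h}\,\tau e^{-13\tau/6}.
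\label{eq:Mstar}
\end{equation}
The fermion dominates whenever $M_S<M_*$. The bound is strongest at $\tau=6/13$, where $M_*=0.454\,M^2F/m_h$.

By Eq.~(\ref{eq:scaling}), the observed total density can be imposed at any chosen $\tau$. The first inequality in Eq.~(\ref{eq:Mstar}) then implies $\lambda\le1.24\times10^{-11}(\mathrm{GeV}/M_*)^{1/2}$. The condition $\mu_S^2\ge0$ is consequently met if
\begin{equation}
M_S\ge M_{\min}\simeq0.61\ \mathrm{MeV}\,(\mathrm{GeV}/M_*)^{1/4}.
\label{eq:Mmin}
\end{equation}
Table~\ref{tab} shows the resulting windows. Since $F$ is monotonic, the values above give $M_*>9$ MeV throughout $2\le M/\mathrm{GeV}\le20$, so the window is open over this entire range.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
Case & $M$ & $M_*$ (MeV) & $M_{\min}$ (MeV) & $\xi_\psi$ at $M_S=M_{\min}$\\ \hline
4a & 2 GeV & 11 & 1.9 & $>0.85$\\
4a & 5 GeV & 59 & 1.3 & $>0.97$\\
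4a & 10 GeV & 160 & 1.0 & $>0.99$\\
4a & 20 GeV & 180 & 1.0 & $>0.99$\\
4b & 250 GeV & 4.7 & 2.4 & $>0.66$\\
4b & $\ge1$ TeV & 22 & 1.6 & $>0.93$
\end{tabular}
\end{ruledtabular}
\caption{For every $M_S$ between $M_{\min}$ and $M_*$ there are couplings for which Eq.~(\ref{eq:boltz}) gives the observed density with $\xi_\psi>1/2$. We used $\tau=6/13$ in case 4a and $\delta=1$ in case 4b. $M_*$ is rounded down and $M_{\min}$ is rounded up. These conditions are sufficient, not necessary.}
\label{tab}
\end{table}

Smaller optical depths give sharper predictions. For $M=10$ GeV and $\tau=0.05$, we have $0.89<Y_\psi/Y^{(0)}_\psi<1.06$. Equation (\ref{eq:omega}) then fixes the product $\lambda y$ for a given $\Omega_\psi$ to within $3\%$. At this point $M_*\ge43$ MeV, so $\xi_\psi>0.93$ for $M_S=3$ MeV.

\subsection{Case 4b}

Above $T_c$, each of the four real components of $H$ annihilates into $SS$ with $|\mathcal M|^2=\lambda^2$. Neglecting their masses, detailed balance gives $C=\lambda^2Te^{-q}/(32\pi^3q)$. Hence
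\begin{equation}
\phi=\frac\eta T\,qe^{-q},\qquad \eta=\frac{\lambda^2M_0}{64\pi^5s_*}\simeq7.76\times10^{11}\lambda^2\ \mathrm{GeV},
\label{eq:eta}
\end{equation}
for $g_*=106.75$. Using this spectrum at all temperatures, Eq.~(\ref{eq:fact}) with $k=1$ gives
\begin{equation}
Y^{(0)}_\psi=\frac{9\pi}{10}s_*M_0\eta^2I_1,\qquad
\Omega_\psi^{(0)}h^2\simeq0.12\left(\frac{\lambda y}{6.6\times10^{-12}}\right)^4\left(\frac{\mathrm{TeV}}{M}\right)^2 .
\label{eq:heavy}
\end{equation}

We must check how much of this yield is generated above $T_c$. In Eq.~(\ref{eq:master}), $q_1$ and $q_2$ now have independent weights $q^{3/2}e^{-q}$, so their sum follows a gamma distribution of shape 5. In addition, $T\ge2M/(q_1+q_2)$. The fraction generated above $T_c$ is therefore at least $P(5,2M/T_c)$. This is $0.206$ at $M=250$ GeV and exceeds $0.99$ for $M\ge1$ TeV.

The many soft scalars produced later by Higgs decays make $\tau$ large here, so we need a different lower bound. For $T>T_c$ the ratio
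\begin{equation}
\delta=\bar\sigma n_0/\mathcal H=\bar\sigma s_*M_0\eta
\end{equation}
is constant. In Eq.~(\ref{eq:f1}) we have $C=\mathcal Hf_0$, $f_0\propto1/T$ and $R\le\delta\mathcal H$. It follows that $f_S\ge f_1\ge f_0/(1+\delta)$. Discarding all fermion production below $T_c$, we obtain at all times
\begin{equation}
\dot Y_\psi\ge\dot G-\tfrac16\bar\sigma s_*T^3Y_\psi^2,\qquad
G(T)=\frac{Y^{(0)}_\psi(\max\{T,T_c\})}{(1+\delta)^2}.
\end{equation}
The solution of the corresponding equality lies below both $Y_\psi$ and $G$. Since $G\le G(0)$, the final yield obeys
\begin{equation}
Y_\psi\ge G(0)\left[1-\tfrac16\bar\sigma s_*M_0\int_0^\infty G\,dT\right].
\end{equation}
The remaining integral is bounded using Eq.~(\ref{eq:Y0T}):
\begin{equation}
\int_0^\infty Y^{(0)}_\psi(T)\,dT=s_*M_0\eta^2\int\sigma\,d\ln\sqrt s
\le s_*M_0\eta^2\frac{y^4}{8\pi M^2}\int_0^1wA\,dw=\frac58\delta\eta .
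\end{equation}
Equation (\ref{eq:heavy}) can be written as $MY_\psi^{(0)}=(321\pi^2/8960)\,\delta\eta$, so
\begin{equation}
MY_\psi\ge\frac{321\pi^2}{8960}\,\frac{\eta\,\delta}{(1+\delta)^2}\left[1-\frac{5\delta^2}{48(1+\delta)^2}\right]P\!\left(5,\frac{2M}{T_c}\right).
\label{eq:heavybound}
\end{equation}

The final scalar yield is at most $Y_S^{fi}+\eta/T_c<1.002\,Y_S^{fi}$. Setting $\delta=1$, we recover both inequalities of Eq.~(\ref{eq:Mstar}), now with
\begin{equation}
M_*=23\ \mathrm{MeV}\times P(5,2M/T_c).
\end{equation}
Equation (\ref{eq:Mmin}) is unchanged, and the last two rows of table~\ref{tab} follow. The window is open for every $M\ge250$ GeV, although the required coupling grows as $y\sim0.1\sqrt{M/\mathrm{TeV}}$.

\subsection{Case 4c}
\label{sec:4c}

No mass hierarchy is needed if $\Delta=M_S-M$ lies between 0 and $M$. Suppose that the source has switched off by a fixed time $t_0$, after injecting particles of finite mean energy. Let $z=Y_S/Y_0$, let $e$ be the mean kinetic energy per dark particle, and set $U=e+\Delta z$. Collisions conserve $U$. With a prime denoting $d/d\ell$, where $\ell$ counts e-folds since $t_0$, the expansion gives
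\begin{equation}
U'=-\langle p^2/E\rangle\le-e .
\label{eq:U}
\end{equation}
The initial value is bounded by the mean injection energy $U_0$, which is independent of $y$.

For scalars at rest the amplitude is $-4y^2M\bar uv/M_S^2$, so
\begin{equation}
\sigma v=\sigma_0\equiv\frac{4y^4M^2}{\pi M_S^4}\left(1-\frac{M^2}{M_S^2}\right)^{3/2}>0 .
\end{equation}
Let $e_{1,2}$ be the kinetic energies of a colliding pair. The forward rate coefficient is continuous in the momenta. The reverse one is bounded, and it vanishes for $e_1+e_2<2\Delta$. Hence there is an energy $E_0>0$, depending only on the masses, such that
\begin{equation}
(\sigma v)_{SS\to\psi\bar\psi}\ge\frac{\sigma_0}2\left(1-\frac{e_1+e_2}{2E_0}\right),\qquad
(\sigma v)_{\psi\bar\psi\to SS}\le\frac{\sigma_0}2\,\frac{e_1+e_2}{2E_0}.
\end{equation}
Averaging over arbitrary distributions gives
\begin{equation}
z'\le-\gamma\left(z^2-\frac e{E_0}\right),\qquad \gamma=\frac{n_0\sigma_0}{2\mathcal H}=\gamma_0\exp(-\ell).
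\end{equation}

Take $\gamma_0>1$ and integrate up to $L=\ln\gamma_0$. Integration by parts and $0\le z\le1$ give $-\int_0^L(z'/\gamma)\,d\ell\le1$, while Eq.~(\ref{eq:U}) gives $\int_0^L e\,d\ell\le U_0$. Therefore
\begin{equation}
\int_0^L\left(z^2+\frac e{E_0}\right)d\ell\le c_0\equiv1+\frac{2U_0}{E_0}.
\end{equation}
At some instant the integrand is at most $c_0/L$. Since $U$ never increases and $z\le U/\Delta$, the final scalar fraction satisfies
\begin{equation}
z\le\sqrt{\frac{c_0}{\ln\gamma_0}}+\frac{E_0}{\Delta}\frac{c_0}{\ln\gamma_0}.
\end{equation}
Thus $\xi_\psi\to1$ as $\gamma_0\to\infty$, and $\Omega_\psi$ tends to $M/M_S$ times the relic density of the singlet scalar model, independently of $y$.

This bound proves the limit, but it is too weak to locate its onset. A sharper statement holds if one \emph{assumes} a common dark temperature, with any time dependence. There are four fermion states, all lighter than $S$, so detailed balance gives $\dot z\le-n_0\langle\sigma v\rangle[z^2-(1-z)^2/16]$. For $z\ge1/5$ the bracket is at least $(z-1/5)/2$. Consequently,
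\begin{equation}
z\le\frac15+\frac45\exp(-\tau_c/2),\qquad \tau_c=\int_{t_0}^\infty n_0\langle\sigma v\rangle\,dt .
\end{equation}
The fermion then dominates once $\tau_c\ge4$, since $z<1/3$ and $M_S<2M$. For GeV masses and $M_S\simeq1.5M$, the estimate $\tau_c\sim\sigma_0s_*M_0Y_0M_S$ places this onset at $y\sim10^{-2}\sqrt{M/\mathrm{GeV}}$.

\section{Discussion}
\label{sec:disc}

The statement of Ref.~\cite{YZ} that case 4 reduces to the singlet scalar model is recovered as $y\to0$, but it fails for moderate Yukawa couplings. Other two-component FIMP models rely on additional scalars~\cite{CCscalar,Qi}. In Ref.~\cite{Heikinheimo} a frozen-in scalar also feeds a fermion, but it is heavier and decays. A plateau analogous to that of case 4c was found for dark photons converting into dark Higgs bosons in Ref.~\cite{Mondino}.

Equation (\ref{eq:fact}) also gives the exact error made by assigning the scalars a thermal shape at the SM temperature. The yield is multiplied by the squared ratio of the thermal to the true value of $\langle q^{k-1/2}\rangle$. For decays with $M\ll m_h$, where $k=0$ and $\varphi\propto q^{3/2}e^{-q}$, this factor is $81\pi^2/1024\simeq0.78$. For the scattering source it is $25/16$. For a parent of fixed mass much lighter than the dark matter, where $k=3$ and $\varphi\propto e^{-q}$, it is $(63/8)^2\simeq62$. Our sources differ from those of Refs.~\cite{Belanger,CH}, but these limits show analytically how the error can be either mild or very large, as found there numerically.

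The scalar mass need not be tuned against the fermion loop. For $M=10$ GeV and $\tau=6/13$ one has $\lambda^2y^4\simeq3.1\times10^{-31}$, and Eq.~(\ref{eq:twosided}) places $y$ between $4\times10^{-3}$ and $8\times10^{-3}$. The loop shifts $M_S^2$ by about $3y^2M^2/4\pi^2$, roughly $(10\text{--}20\ \mathrm{MeV})^2$. The choice $M_S=16$ MeV still gives $\xi_\psi>0.9$. The largest fractions in table~\ref{tab}, and all of case 4b, do require a cancellation.

Let us now estimate the effects left out of Eq.~(\ref{eq:boltz}). These estimates are not part of the bounds proved above.
\begin{itemize}
\item The direct decay $h\to S\psi\psi$ adds at most about $(y^2/2\pi^2)\ln(m_h/2M)$ fermions per scalar. At the point just discussed this is a few times $10^{-6}$, against more than $10^{-2}$ from conversions. Dark $2\to3$ reactions are likewise suppressed by $y^2/16\pi^2$.
\item Scalar self-scattering is negligible for $\lambda_S\ll y^2$. The optical depth for $2\to4$ reactions, roughly $\lambda_S^4s_*M_0Y_S/M_S$, is small for $\lambda_S\lesssim10^{-4}$. The fermion loop changes $\lambda_S$ by $y^4/2\pi^2$ per e-fold of scale. These conditions are thus easily met in case 4a, but they become restrictive above the TeV scale.
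\item Bose statistics for the Higgs replaces $e^{-q}$ in the final spectrum by $\sum_nn^{-5/2}e^{-nq}$. For $M\ll m_h$, Eq.~(\ref{eq:fact}) then raises the yield by $(\sum_nn^{-9/2})^2\simeq1.11$. Thermal masses~\cite{Bringmann} and the variation of $g_*$ are expected to give further corrections of tens of percent. Only the fourth root of such factors enters $\lambda y$.
\item Fermion self-scattering has $\sigma/M\lesssim y^4M/(4\pi M_S^4)$ at tree level, which is about $10^{-5}\,\mathrm{cm^2/g}$ or less at the same point. It grows quickly for lighter scalars and heavier fermions. In case 4b scalar exchange is a long-range force, whose effects on halos and on late annihilation deserve a separate study.
\end{itemize}

Two regions remain open. For $M$ between about 20 and 250 GeV, production is sensitive to the electroweak crossover. Equations (\ref{eq:master}) and (\ref{eq:twosided}) still hold there, but they need a finite-temperature source as input. For $M_*<M_S\le M$, our bounds do not decide which particle dominates.

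\section{Conclusions}
\label{sec:concl}

We have shown that the minimal $Z_4$ model gives fermion dark matter in all four of its cases, including the one with a stable scalar that never thermalizes. In that case the fermions are made by collisions of frozen-in scalars. We obtained the leading-order yield exactly, for scalars produced by decays or by scatterings, and bounded the nonlinear Boltzmann equations without assuming kinetic equilibrium. Within these equations, the fermion can account for more than $99\%$ of the observed density at masses of $10$ and $20$ GeV, and for more than $93\%$ at 1 TeV. For a light fermion the abundance is set by a single number, $\lambda y\simeq8\times10^{-14}$. For $M_\psi<M_S<2M_\psi$ the conversion becomes complete at large optical depth. The yield formulas hold for any conversion cross section, so they can also be used in other models of sequential freeze-in and as tests of phase-space codes.

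\end{document}
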